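\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\irr}{\textup{Irr}}
\newcommand{\la}{\lambda}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title[The largest character degree of an alternating group]
{A short proof of the inequality for the largest character degree of an
alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Halasi, Hannusch and Nguyen proved that, for $n\geq 5$, the largest
irreducible character degree $b(\Al_n)$ of the alternating group satisfies
\[
b(\Al_n)^2<\sum_{\substack{\psi\in\irr(\Al_n)\\ \psi(1)<b(\Al_n)}}\psi(1)^2 .
\]
We give a short proof, based on comparing the six ways of adding two out of
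four nodes to a Young diagram. No computer calculation is needed: the argument
covers all $n\geq 14$, and the nine smaller groups are in the Atlas. The
companion results for the symmetric groups and for $n\to\infty$ follow in a
few lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Write $\irr(G)$ for its set of irreducible complex
characters and $b(G)$ for the largest of their degrees, and put
\[
\varepsilon(G):=\frac{1}{b(G)^2}
\sum_{\substack{\chi\in\irr(G)\\ \chi(1)<b(G)}}\chi(1)^2 .
\]
This ratio arose from a problem of N.~Snyder~\cite{Snyder}, who showed that if
$|G|=d(d+e)$ with $d$ a character degree and $e>1$, then $|G|$ is bounded by a
function of $e$. I.\,M.~Isaacs~\cite{Isaacs} reduced a polynomial bound to a
lower bound for $\varepsilon(S)$ over the non-abelian simple groups $S$, and
he predicted that $\varepsilon(S)>1$. M.~Larsen, G.~Malle and
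P.\,H.~Tiep~\cite{LMT} proved that $\varepsilon(S)$ is bounded away from zero.
(The bound $|G|\leq e^4-e^3$ was later obtained in~\cite{HLS}.) For the
alternating groups, Isaacs's prediction was established by Z.~Halasi,
C.~Hannusch and H.\,N.~Nguyen~\cite{HHN}. The purpose of this paper is to give
a simpler proof of their theorem.

\begin{theorem}\label{thm1}
If $n\geq 5$, then
\[
\sum_{\substack{\psi\in\irr(\Al_n)\\ \psi(1)<b(\Al_n)}}\psi(1)^2>b(\Al_n)^2 .
\]
\end{theorem}

Much is known about the size of the largest degree of $\Sy_n$,
see~\cite{VK,AE}. The obstacle in Theorem~\ref{thm1} is rather that many
characters might share the largest degree, and none of these may be counted.
In~\cite{HHN} this is overcome by studying a graph on partitions, and then
arguing separately according as the largest degree of $\Sy_n$ has large or
small multiplicity. When $b(\Al_n)<b(\Sy_n)$ the analysis is repeated for the
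second largest degree. The values $n\leq 49$ are checked with GAP, starting
from McKay's tables~\cite{McKay}. The same paper proves the following
companion result, which we also recover.

\begin{theorem}\label{thm2}
If $n\geq 7$, then
\[
\sum_{\substack{\chi\in\irr(\Sy_n)\\ \chi(1)<b(\Sy_n)}}\chi(1)^2>2b(\Sy_n)^2 .
\]
\end{theorem}

Our proof does not use the multiplicity of the largest degree. We fix one
partition $\la$ of degree $b(\Al_n)$, with content sum as large as possible,
and look at its \emph{neighbors}, the partitions obtained by moving one node.
If $\la$ has $r$ removable nodes, then the degrees of its neighbors add up to
$(n-r)b(\Al_n)$. The Cauchy--Schwarz inequality therefore gives the theorem as
soon as few neighbors have degree exactly $b(\Al_n)$. An inequality for four
addable nodes (Lemma~\ref{lem-four}) shows that there are fewer than $2r$ such
neighbors, and that we may even assume there are at most $r+1$. This is enough
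for $n\geq 14$. For $5\leq n\leq 13$ we read the degrees from~\cite{Atlas}.

Several of the ingredients come from earlier work. The use of neighbors goes
back to~\cite[Theorem~2.1]{LMT}, and their combination with the
Cauchy--Schwarz inequality to~\cite{HHN}. The proof in~\cite{LMT} also moves
two nodes at once and uses a cancellation of hook lengths
like~\eqref{eq-hook} below, in order to rule out coincidences of degrees for
very large $n$. What we add is the choice of $\la$, together with the
observation that this cancellation yields \emph{inequalities}, which restrict
the positions of the neighbors of largest degree for every $n$. This is in the
spirit of the work of M.~Farber and A.~Postnikov~\cite{FP} on equal largest
minors of totally positive matrices. No result of these three papers is used.

It was also shown in~\cite{HHN} that $\varepsilon(\Al_n)$ and
$\varepsilon(\Sy_n)$ tend to infinity with $n$. Our argument gives this in an
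explicit form.

\begin{theorem}\label{thm3}
If $n\geq 18$, then
\[
\varepsilon(\Al_n)\geq\tfrac14\bigl(\sqrt n-\sqrt{18}\bigr)^2
\quad\text{and}\quad
\varepsilon(\Sy_n)\geq\tfrac12\bigl(\sqrt n-\sqrt{18}\bigr)^2 .
\]
\end{theorem}

Section~\ref{sec-prelim} fixes notation and recalls the standard facts that we
need. Section~\ref{sec-neighbors} contains the lemmas on neighbors.
Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec-main}, and
Theorem~\ref{thm3} in Section~\ref{sec-growth}.

\section{Preliminaries}\label{sec-prelim}

The facts recalled here can be found in~\cite[Chapter~2]{JK}. We identify a
partition $\la$ of $n$ with its Young diagram, drawn with the longest row on
top, and write $\overline{\la}$ for the conjugate partition. The node in row
$i$ and column $j$ has \emph{content} $j-i$. Let $c(\la)$ be the sum of the
contents of the nodes of $\la$, so that $c(\overline\la)=-c(\la)$.

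The \emph{degree} $f(\la)$ of $\la$ is the degree of the corresponding
character $\chi_\la\in\irr(\Sy_n)$. By the hook-length formula,
$f(\la)=n!/H(\la)$, where $H(\la)$ is the product of the hook lengths of
$\la$. If $\la\neq\overline\la$, then $\chi_\la$ and $\chi_{\overline\la}$
restrict to the same irreducible character of $\Al_n$. If $\la=\overline\la$,
then the restriction of $\chi_\la$ is a sum of two irreducible characters of
degree $f(\la)/2$. Each irreducible character of $\Al_n$ arises in this way
from exactly one set $\{\la,\overline\la\}$. From now on $n\geq 5$ and
\[
b:=b(\Al_n).
\]
In particular, a partition of $n$ of degree greater than $b$ is
self-conjugate.

Suppose that $\la$ has $r$ removable nodes. Then it has $r$ distinct part
sizes, so
\begin{equation}\label{eq-r}
n-r\geq\binom r2,
\end{equation}
with equality only for the staircase $(r,r-1,\ldots,1)$. The addable nodes
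$x_i$ and the removable nodes $y_j$ alternate along the rim of $\la$. We name
these nodes by their contents, so that
\[
x_0<y_1<x_1<\cdots<y_r<x_r .
\]
The node $x_i$ is still addable after the removal of $y_j$ precisely when
$|x_i-y_j|\geq 2$. In that case we call
\[
\la^{i,j}:=\la-y_j+x_i
\]
a \emph{neighbor} of $\la$, and a \emph{lower neighbor} if $i<j$. We have
$c(\la^{i,j})=c(\la)+x_i-y_j$. This is less than $c(\la)$ for lower neighbors
and greater than $c(\la)$ for the others. Since self-conjugate partitions have
content sum zero, they cannot be neighbors of each other. Hence
\begin{equation}\label{eq-big}
\text{if $f(\la)>b$, then every neighbor of $\la$ has degree at most $b$.}
\end{equation}

By the branching rule, restricting $\chi_\la$ to $\Sy_{n-1}$ and inducing back
to $\Sy_n$ gives $r\chi_\la+\sum_\nu\chi_\nu$, where $\nu$ runs over the
neighbors of $\la$. Comparing degrees, we get
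\begin{equation}\label{eq-branch}
\sum_{\nu\text{ a neighbor of }\la}f(\nu)=(n-r)f(\la).
\end{equation}

\section{Neighbors of a partition}\label{sec-neighbors}

For an integer $d$, let $\Sigma(d)$ be the sum of $f(\nu)^2$ over all
partitions $\nu$ of $n$ with $f(\nu)\neq d$.

\begin{lemma}\label{lem-count}
Let $\la$ be a partition of $n$ with $r$ removable nodes.
\begin{enumerate}
\item $\la$ has at most $n-r+\binom r2$ neighbors.
\item If exactly $t$ neighbors of $\la$ have degree $f(\la)$, and
$s:=n-r-t$ is positive, then
\[
\Sigma(f(\la))\geq\frac{s^2}{s+\binom r2}\,f(\la)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
To a neighbor $\la-y+x$ attach the node in the row of the higher of $x,y$ and
the column of the lower. This is one of the $n-r$ non-removable nodes of
$\la$. Such a node is attached to at most two neighbors, obtained by moving
the last node of its row to the end of its column, or the other way round.
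Both moves can be possible only if its row and its column end in removable
nodes, and this holds for $\binom r2$ of the non-removable nodes. This
proves~(1).

In~(2), there are at most $s+\binom r2$ neighbors of degree other than
$f(\la)$, and their degrees add up to $sf(\la)$ by~\eqref{eq-branch}. Now
apply the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is our tool for bounding $t$.

\begin{lemma}\label{lem-four}
Let $u_1<u_2<u_3<u_4$ be addable nodes of a partition $\kappa$ of $n-2$, and
put $f_{ij}:=f(\kappa+u_i+u_j)$. Then
\[
f_{13}f_{24}<f_{12}f_{34}
\quad\text{and}\quad
1-\frac1{(u_3-u_2)^2}<\frac{f_{13}f_{24}}{f_{14}f_{23}}<1 .
\]
\end{lemma}

\begin{proof}
Put $g(z):=z^2/(z^2-1)$ for $z>1$. Adding a node to a diagram increases by one
the hook lengths in its row and column, and changes no others. If $u<v$ are
addable to $\kappa$, then exactly one node is affected by both additions,
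namely the node in the row of $v$ and the column of $u$. With $z=v-u$, its
hook lengths in $\kappa$, $\kappa+u$, $\kappa+v$ and $\kappa+u+v$ are $z-1$,
$z$, $z$ and $z+1$. Hence
\begin{equation}\label{eq-hook}
\frac{H(\kappa+u)\,H(\kappa+v)}{H(\kappa)\,H(\kappa+u+v)}=g(v-u).
\end{equation}
Write $g_{ij}:=g(u_j-u_i)$. By~\eqref{eq-hook} and the hook-length formula,
\[
f_{12}f_{34}:f_{13}f_{24}:f_{14}f_{23}
\;=\;g_{12}g_{34}:g_{13}g_{24}:g_{14}g_{23}.
\]
Since $g$ is strictly decreasing and greater than $1$, we have
$g_{13}g_{24}<g_{12}g_{34}$ and $g_{13}g_{24}>g_{14}$. These give the first
two inequalities. Finally, $u_3-u_1$ and $u_4-u_2$ lie strictly between
$u_3-u_2$ and $u_4-u_1$, and the two pairs have the same sum. As
$\log g(z)=\sum_{k\geq1}z^{-2k}/k$ is strictly convex, it follows that
$g_{13}g_{24}<g_{14}g_{23}$.
\end{proof}

\begin{lemma}\label{lem-sums}
Let $\la$ be a partition of $n$. The sums $i+j$, taken over the lower
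neighbors $\la^{i,j}$ of degree $b$, are pairwise distinct.
\end{lemma}

\begin{proof}
Suppose that $\la^{i,j}$ and $\la^{k,l}$ are lower neighbors of degree $b$
with $i+j=k+l$ and $i<k$. Then $x_i<x_k<y_l<y_j$ and $y_l-x_k\geq2$, so these
four nodes are addable to $\kappa:=\la-y_l-y_j$. Call them $u_1,u_2,u_3,u_4$.
We have $\la^{i,j}=\kappa+u_1+u_3$ and $\la^{k,l}=\kappa+u_2+u_4$, so
$f_{13}f_{24}=b^2$. By Lemma~\ref{lem-four}, one of $f_{12},f_{34}$ and one of
$f_{14},f_{23}$ exceed $b$. The two corresponding partitions share one of the
added nodes, so they are neighbors. This contradicts~\eqref{eq-big}.
\end{proof}

As a first application, we show that the characters of $\Al_n$ coming from
self-conjugate partitions never have the largest degree. This fact was
obtained in~\cite{HHN} by a different argument.

\begin{lemma}\label{lem-split}
Every partition of $n$ has degree less than $2b$.
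\end{lemma}

\begin{proof}
Suppose that $f(\la)\geq 2b$. By~\eqref{eq-branch}, \eqref{eq-big},
Lemma~\ref{lem-count}(1) and~\eqref{eq-r},
\[
2(n-r)b\leq\sum_{\nu\text{ a neighbor of }\la}f(\nu)
\leq\Bigl(n-r+\binom r2\Bigr)b\leq 2(n-r)b .
\]
So $\la$ is a staircase and all its neighbors have degree $b$. If $r\geq4$,
then the lower neighbors $\la^{0,r}$ and $\la^{1,r-1}$ contradict
Lemma~\ref{lem-sums}. Otherwise $\la=(3,2,1)$, and then $f(\la)=16$ while
$b=10$.
\end{proof}

\section{Theorems \ref{thm1} and \ref{thm2}}\label{sec-main}

By Lemma~\ref{lem-split}, some partition of $n$ of degree $b$ is not
self-conjugate. Among all such partitions, fix $\la$ with $c(\la)$ as large as
possible. Conjugation shows that $c(\la)\geq0$. Therefore, for partitions
$\nu$ of $n$,
\begin{equation}\label{eq-top}
c(\nu)>c(\la)\quad\text{implies}\quad
\nu\neq\overline\nu\ \text{ and }\ f(\nu)<b .
\end{equation}
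Call a neighbor of $\la$ a \emph{tie} if it has degree $b$. Let $t$ be the
number of ties, and $r$ the number of removable nodes of $\la$.
By~\eqref{eq-top}, every tie is a lower neighbor.

\begin{proposition}\label{prop-overlap}
If there are ties $\la^{i,q}$ and $\la^{p,j}$ with $q<p$, then
$\Sigma(b)>2b^2$.
\end{proposition}

\begin{proof}
We have $i<q<p<j$, so $x_i<y_q<x_p<y_j$. Call these nodes $u_1,u_2,u_3,u_4$.
Here $u_2-u_1\geq2$ and $u_4-u_3\geq2$ by the definition of a neighbor, and
$u_3-u_2\geq3$ because $y_q<x_q<y_p<x_p$. Hence all four nodes are addable to
$\kappa:=\la-y_q-y_j$. The degrees of $\la$ and of the two ties are $f_{24}$,
$f_{14}$ and $f_{23}$, and all three equal $b$. Lemma~\ref{lem-four} now gives
\[
\tfrac89\,b<f_{13}<b\quad\text{and}\quad f_{12}f_{34}>bf_{13}.
\]
The partition $\nu:=\kappa+u_3+u_4=\la^{p,q}$ has $c(\nu)>c(\la)$.
By~\eqref{eq-top}, $\nu$ and $\overline\nu$ are two distinct partitions of
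degree $f_{34}<b$. If $f_{12}>b$, then
\[
\Sigma(b)\geq f_{12}^2+2f_{34}^2\geq2\sqrt2\,f_{12}f_{34}
>2\sqrt2\cdot\tfrac89\,b^2>2b^2 .
\]
If $f_{12}\leq b$, then $f_{13}<f_{34}<b$, and so
\[
\Sigma(b)\geq f_{13}^2+2f_{34}^2>3\bigl(\tfrac89\bigr)^2b^2>2b^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-main}
For every $n\geq5$ we have $\Sigma(b)>2b^2$.
\end{proposition}

\begin{proof}
Let $n\geq14$. If there are ties $\la^{i,j}$, let $q$ be the least value of
$j$ among them. By Proposition~\ref{prop-overlap} we may assume that every tie
has $i\leq q$, and hence $q\leq i+j\leq q+r$. Lemma~\ref{lem-sums} then gives
\[
t\leq r+1 .
\]

Put $s:=n-r-t$. By Lemma~\ref{lem-count}(2), it suffices to show that $s>0$
and $s(s-2)>r(r-1)$. This is clear if $r=1$, since then $s\geq n-3$. For
$r\geq2$ it holds whenever $s\geq r+1$. So we are done if $n\geq 3r+2$.

Otherwise $14\leq n\leq 3r+1$, and~\eqref{eq-r} forces $r=5$ and
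$n\in\{15,16\}$. As $\la\neq\overline\la$ and $c(\la)\geq0$, the only
possibility is $\la=(6,4,3,2,1)$, and we need to show that $t\leq5$. If $t=6$,
then each of $q,\ldots,q+5$ is the sum $i+j$ of a tie. The sum $q$ can only
come from $\la^{0,q}$, and the sum $q+5$ only from the lower neighbor
$\la^{q,5}$, so $q<5$. Thus the first row and first column of the tie
$\la^{0,q}$ both have length $6$, and it has a hook of length $11$. All hooks
of $\la$ have length at most $10$, so $11$ divides $H(\la^{0,q})$ but not
$H(\la)$. This is a contradiction.

Finally let $5\leq n\leq13$. The character tables in~\cite{Atlas} show that
$\Sy_n$ has exactly two irreducible characters of degree $b$, and that $b$ is
as follows (the last row is rounded down).
\[
\begin{array}{c|ccccccccc}
n&5&6&7&8&9&10&11&12&13\\ \hline
b&5&10&35&70&216&567&2310&5775&21450\\
n!/b^2&4.8&7.2&4.1&8.2&7.7&11.2&7.4&14.3&13.5
\end{array}
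\]
In each case $\Sigma(b)=n!-2b^2>2b^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\nu$ be a partition of $n$ with $f(\nu)\neq b$. If
$\nu\neq\overline\nu$, then the pair $\{\nu,\overline\nu\}$ gives one
irreducible character of $\Al_n$, of degree $f(\nu)<b$. If
$\nu=\overline\nu$, then $\nu$ gives two, of degree $f(\nu)/2$, which is less
than $b$ by Lemma~\ref{lem-split}. Consequently
\begin{equation}\label{eq-half}
\sum_{\substack{\psi\in\irr(\Al_n)\\ \psi(1)<b}}\psi(1)^2\geq\tfrac12\,\Sigma(b),
\end{equation}
and the right-hand side exceeds $b^2$ by Proposition~\ref{prop-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $b(\Sy_n)=b$, as is the case for $n=7$, then the assertion is
Proposition~\ref{prop-main}. So let $n\geq8$ and $b(\Sy_n)>b$. Take a
partition $\omega$ of degree $b(\Sy_n)$, with $m$ removable nodes.
By~\eqref{eq-big}, no neighbor of $\omega$ has the same degree as $\omega$.
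Lemma~\ref{lem-count}(2) and~\eqref{eq-r} give
$\varepsilon(\Sy_n)\geq(n-m)/2$. Finally $n-m\geq5$: this is clear if
$m\leq3$, and follows from~\eqref{eq-r} if $m\geq4$.
\end{proof}

\section{Theorem \ref{thm3}}\label{sec-growth}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Keep the notation of Section~\ref{sec-main}. Every tie $\la^{i,j}$ has
$1\leq i+j\leq 2r-1$, so $t<2r$ by Lemma~\ref{lem-sums}. Also $r<\sqrt{2n}$
by~\eqref{eq-r}. Hence $s=n-r-t$ satisfies
\[
s>n-3\sqrt{2n}=\sqrt n\,\bigl(\sqrt n-\sqrt{18}\bigr)\geq0
\quad\text{and}\quad s+\binom r2<2n .
\]
Lemma~\ref{lem-count}(2) yields
\[
\Sigma(b)\geq\tfrac12\bigl(\sqrt n-\sqrt{18}\bigr)^2b^2 .
\]
Together with~\eqref{eq-half}, this proves the bound for $\Al_n$. It also
proves the bound for $\Sy_n$ when $b(\Sy_n)=b$. If $b(\Sy_n)>b$, apply the
same estimate to a partition of degree $b(\Sy_n)$, which by~\eqref{eq-big} has
no neighbor of equal degree.
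\end{proof}

\end{document}
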